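# A short proof of the regret bounds for minimum-distance empirical Bayes in the Poisson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jana, Polyanskiy and Wu bounded the regret of minimum-distance empirical Bayes estimators of Poisson means, including the one based on nonparametric maximum likelihood, for bounded and for subexponential priors. We give a short, self-contained proof of their theorem with the same dependence on all parameters. After taking square roots, the Bayes formula expresses the estimation error as a linear combination of two consecutive terms of the Hellinger distance, and a single Chernoff bound disposes of all tails. The prior is never truncated, and the three cases of the theorem follow from one inequality.

**Keywords:** Empirical Bayes; Poisson mixture; Hellinger distance; Regret; NPMLE.

## 1 Introduction

Suppose that a Poisson mean $\theta$ is drawn from a prior $G$ and is to be estimated from $Y\sim\mathrm{Poi}(\theta)$ under the squared loss. The observation has the mixture distribution
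$$f_G(y)=\int f_\theta(y)\,G(d\theta),\qquad f_\theta(y)=e^{-\theta}\frac{\theta^y}{y!}.$$
The optimal estimator is the posterior mean $\hat\theta_G(y)=\mathbb E[\theta\mid Y=y]$. Since $\theta f_\theta(y)=(y+1)f_\theta(y+1)$, it satisfies Robbins' formula [Rob56]
$$\hat\theta_G(y)\,f_G(y)=(y+1)\,f_G(y+1).\tag{1}$$

In empirical Bayes (EB), $G$ is unknown and one has a training sample $Y_1,\dots,Y_n$ from $f_G$. The minimum-distance method fits a mixture $f_{\hat G}$ to this sample and then uses the rule $\hat\theta_{\hat G}$. The main theorem of Jana, Polyanskiy and Wu [JPW22, Theorem 3] bounds the regret of this rule, that is, its excess risk over $\hat\theta_G$.

Their proof first bounds the Hellinger error of $f_{\hat G}$, which takes a few lines, and then converts that bound into a regret bound. Nearly all of the work is in the conversion, which has three parts.

- The prior is conditioned on a bounded interval. The Bayes risks, mixture densities and tails of the two priors are then compared.
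- The difference of the two ratios given by (1) is split into three terms over a common denominator.
- Remainders are bounded through fourth moments of $\theta$ and of the sample maximum, separately for each class of priors.

This paper keeps the two-step plan and removes all three parts. With $\Delta=\sqrt{f_G}-\sqrt{f_Q}$, formula (1) for two priors $G$ and $Q$ gives
$$\Big(\sqrt{\hat\theta_G(y)}-\sqrt{\hat\theta_Q(y)}\Big)\sqrt{f_G(y)}=\sqrt{y+1}\,\Delta(y+1)-\sqrt{\hat\theta_Q(y)}\,\Delta(y).\tag{2}$$
There are no denominators, and $\sum_y\Delta(y)^2$ is exactly the squared Hellinger distance. To handle unbounded priors, we treat the oracle's estimate $\hat\theta_G(Y)$ as one more observation. By Jensen's inequality its exponential moments are at most those of $Y$, so the Chernoff bound for the sample covers it too.

### 1.1 Related works

The minimax regret for bounded and subexponential priors was determined in [PW21], building on the analysis of the Robbins estimator in [BGR13]. The same rates are attained by monotone empirical risk minimization [JPTW23], whose analysis also truncates the prior. These results concern other estimators.

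The reduction of regret to Hellinger distance originates in the work of Jiang and Zhang [JZ09] on normal means. Poisson versions for regularized Bayes rules appear in [SW22] for heavy-tailed priors and in [HNSW25] for a relative-entropy loss, which is a relative of the square-root loss in (2). Chen and Wu [CW26] sharpened the Gaussian reduction by polynomial approximation. Like [JPW22], they begin with a three-term splitting that compares the products $\hat\theta_Gf_G$ and $\hat\theta_Qf_Q$. Identity (2) compares the square roots of these products.

The closest work remains [JPW22]. Its regret–Hellinger inequality (Lemma 4 there) is quoted in [CTHP26], and its bounds are extended to higher posterior moments in [KPT26]. We know of no later simplification of its proof. The density argument in Lemma 4 below is from [JPW22]. So is the support property in Lemma 6, which for maximum likelihood goes back to Simar [S76]. Both are proved here in full. Our contribution is Lemma 5 and the argument of Section 4.2.

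### 1.2 Organization

Section 2 defines the estimators and states the results. Section 3 treats density estimation and Section 4 the regret. Section 5 carries the proof over to several dimensions. Appendix A, which the proofs do not use, shows that the dependence on the support size in the constrained bound is necessary.

### 1.3 Notations

Let $\mathcal P([0,b])$ be the set of priors on $[0,b]$, read as $[0,\infty)$ when $b=\infty$. Let $\mathsf{SubE}(s)$ be the set of priors with $G([t,\infty))\le2e^{-t/s}$ for all $t>0$. For pmfs $p,q$, write
$$H^2(p,q)=\sum_y\big(\sqrt{p(y)}-\sqrt{q(y)}\big)^2\le2,\qquad \chi^2(p\|q)=\sum_y\frac{(p(y)-q(y))^2}{q(y)},$$
with $0/0=0$. The only mixture that vanishes somewhere is $f_{\delta_0}$. We set $\hat\theta_{\delta_0}\equiv0$, so that (1) holds for every prior.

Throughout, $n\ge2$ and the pairs $(\theta,Y),(\theta_1,Y_1),\dots,(\theta_n,Y_n)$ are i.i.d. The empirical pmf of $Y_1,\dots,Y_n$ is $p_n$, and $Y_{\max}=\max_{1\le i\le n}Y_i$.

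## 2 Problem formulation and results

### 2.1 Minimum-distance estimators

Let $\mathsf{dist}$ be a nonnegative function of two pmfs on $\mathbb Z_+$. For $b\in(0,\infty]$, let
$$\hat G_b\in\operatorname*{argmin}_{Q\in\mathcal P([0,b])}\mathsf{dist}(p_n\|f_Q).$$
Thus $\hat G_\infty$ is the unconstrained estimator. We impose the two assumptions of [JPW22].

**Assumption 1.** There are functions $t$ and $\ell$ with $\mathsf{dist}(p\|q)=t(p)+\sum_y\ell(p(y),q(y))$. Here $\ell(0,\cdot)=0$, and $\ell(a,\cdot)$ is strictly decreasing and strictly convex for $a>0$.

**Assumption 2.** There are constants $c_1,c_2>0$ with $c_1H^2(p,q)\le\mathsf{dist}(p\|q)\le c_2\chi^2(p\|q)$ for all $p,q$. We write $\kappa=4c_2/c_1$.

Both hold for $H^2$, for $\chi^2$, and for the Kullback–Leibler divergence, which yields the nonparametric maximum likelihood estimator (NPMLE). The minimizer exists and is unique [JPW22, Theorem 1]. Our proofs apply to any minimizer and use neither uniqueness nor convexity.

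### 2.2 Main results

In both theorems, Assumptions 1 and 2 are in force, $h,s>0$ are arbitrary, and $C$ depends only on $\kappa$. For $n\ge3$, put
$$K_h=\min\Big\{\max\{1,h\}\frac{\log n}{\log\log n},\ h+\log n\Big\}.$$
We start with the density estimation result, which is [JPW22, Theorem 2].

**Theorem 1 (Density estimation).**

(a) If $G\in\mathcal P([0,h])$ and $n\ge3$, then $\mathbb E H^2(f_G,f_{\hat G_\infty})\le CK_h/n$.

(b) If $G\in\mathsf{SubE}(s)$ and $n\ge2$, then $\mathbb E H^2(f_G,f_{\hat G_\infty})\le C\max\{1,s\}(\log n)/n$.

Next let $\mathrm{mmse}(G)=\mathbb E(\hat\theta_G(Y)-\theta)^2$ be the Bayes risk. The regret of an estimator $\hat G$ computed from the training sample is
$$\mathsf{Regret}(\hat G;G)=\mathbb E\big(\hat\theta_{\hat G}(Y)-\theta\big)^2-\mathrm{mmse}(G)=\mathbb E\big(\hat\theta_{\hat G}(Y)-\hat\theta_G(Y)\big)^2,$$
where the second equality is the orthogonality property of conditional expectation. The following is the main theorem [JPW22, Theorem 3].

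**Theorem 2 (Empirical Bayes).**

(a) If $G\in\mathcal P([0,h])$ and $n\ge3$, then $\mathsf{Regret}(\hat G_\infty;G)\le CK_h^3/n$.

(b) If $G\in\mathsf{SubE}(s)$ and $n\ge2$, then $\mathsf{Regret}(\hat G_\infty;G)\le C\max\{1,s^3\}(\log n)^3/n$.

(c) If $G\in\mathcal P([0,h])$ and $n\ge3$, the constrained estimator satisfies $\mathsf{Regret}(\hat G_h;G)\le ChK_h^2/n$.

**Remark 1.** (i) In [JPW22], part (c) is stated for constant $h$ as $O(K_h^2/n)$, and the proof there yields the same factor $h$ as ours. Appendix A shows that this factor cannot be dropped when $h$ grows with $n$.

(ii) For fixed $s$ and $h$, parts (b) and (c) match the minimax lower bounds of [PW21].

## 3 Proof for density estimation

The prior enters the analysis through a single number. Call a positive integer $K$ a *cutoff* for $G$ if, for some $z>1$,
$$z^K\ge2n^2\,\mathbb Ez^Y.\tag{3}$$
Note that $\mathbb Ez^Y=\mathbb Ee^{(z-1)\theta}$, and that (3) gives $\mathbb P[Y\ge K]\le1/(2n^2)$ by Markov's inequality.

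**Lemma 3.** For $n\ge3$, the priors in $\mathcal P([0,h])$ have a common cutoff $K\le5K_h$. For $n\ge2$, the priors in $\mathsf{SubE}(s)$ have a common cutoff $K\le17\max\{1,s\}\log n$.

*Proof.* In the first case $\mathbb Ez^Y\le e^{(z-1)h}$, so $K=\lceil(3\log n+(z-1)h)/\log z\rceil$ is a cutoff. The choice $z=e$ gives $K\le4(h+\log n)$. The choice $z=\log n$ gives $K\le5\max\{1,h\}\log n/\log\log n$.

In the second case take $z=1+\frac1{2s}$. Then $\log z\ge\frac1{1+2s}$ and
$$\mathbb Ez^Y=\mathbb Ee^{\theta/(2s)}\le1+\int_0^\infty\frac{e^{t/(2s)}}{2s}\,2e^{-t/s}\,dt=3.$$
Hence $K=\lceil(1+2s)\log(6n^2)\rceil\le17\max\{1,s\}\log n$ is a cutoff. ∎

**Lemma 4.** If $G\in\mathcal P([0,b])$ has cutoff $K$, then
$$\mathbb E\big[H^2(f_G,f_{\hat G_b})\mathbf 1_{\{Y_{\max}<K\}}\big]\le\frac{2\kappa K}{n}.$$

*Proof.* By the triangle inequality, Assumption 2 and the minimality of $\hat G_b$,
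$$H(f_G,f_{\hat G_b})\le H(p_n,f_G)+H(p_n,f_{\hat G_b})\le2\sqrt{\mathsf{dist}(p_n\|f_G)/c_1}\le\sqrt{\kappa\,\chi^2(p_n\|f_G)}.$$
When $Y_{\max}<K$,
$$\chi^2(p_n\|f_G)=\sum_{y<K}\frac{(p_n(y)-f_G(y))^2}{f_G(y)}+\mathbb P[Y\ge K].$$
Since $np_n(y)$ is binomial, each of the $K$ summands has mean at most $1/n$. The last term is at most $1/(2n^2)$. ∎

*Proof of Theorem 1.* As $H^2\le2$ and $\mathbb P[Y_{\max}\ge K]\le1/(2n)$, Lemma 4 gives $\mathbb EH^2(f_G,f_{\hat G_\infty})\le(2\kappa+1)K/n$. Now take $K$ from Lemma 3. ∎

## 4 Proof of the regret upper bound

### 4.1 From the Hellinger distance to the Bayes rule

We need two deterministic facts. The first places no condition on the true prior.

**Lemma 5.** Let $K$ be a positive integer, $G$ any prior, and $Q\in\mathcal P([0,K])$. Then
$$\sum_{y<K}f_G(y)\Big(\sqrt{\hat\theta_G(y)}-\sqrt{\hat\theta_Q(y)}\Big)^2\le4K\,H^2(f_G,f_Q).$$

*Proof.* Let $\Delta=\sqrt{f_G}-\sqrt{f_Q}$. Take square roots in (1) for $G$ and for $Q$, and subtract:
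$$\sqrt{y+1}\,\Delta(y+1)=\sqrt{\hat\theta_G(y)f_G(y)}-\sqrt{\hat\theta_Q(y)f_Q(y)}.$$
Subtracting $\sqrt{\hat\theta_Q(y)}\,\Delta(y)$ from both sides gives (2). For $y<K$, both $y+1$ and $\hat\theta_Q(y)$ are at most $K$. So the square of (2) is at most $2K\big(\Delta(y+1)^2+\Delta(y)^2\big)$. Sum over $y<K$. ∎

**Lemma 6.** The estimator $\hat G_b$ is supported on $[0,\min\{b,Y_{\max}\}]$.

*Proof.* The map $\theta\mapsto f_\theta(y)$ is strictly decreasing on $[y,\infty)$. If $\hat G_b$ had mass above $Y_{\max}$, moving that mass to $Y_{\max}$ would keep the prior in $\mathcal P([0,b])$ and strictly increase the mixture at every observed value. By Assumption 1 this would strictly decrease $\mathsf{dist}$, contradicting minimality. ∎

### 4.2 Proof of Theorem 2

We show that for every $b\in(0,\infty]$ and every $G\in\mathcal P([0,b])$ with cutoff $K$,
$$\mathsf{Regret}(\hat G_b;G)\le(32\kappa+1)\,\frac{\min\{b,K\}\,K^2}{n}.\tag{4}$$
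With $K$ from Lemma 3, the choice $b=\infty$ gives (a) and (b), and the choice $b=h$ gives (c).

Let $z$ be as in (3), and set
$$u=\hat\theta_G(Y),\qquad v=\hat\theta_{\hat G_b}(Y),\qquad L=\min\{b,K\},\qquad T=\max\{u,Y,Y_1,\dots,Y_n\}.$$
The regret is $\mathbb E(u-v)^2$. By Lemma 6, both $u$ and $v$ lie in $[0,\min\{b,T\}]$.

- If $T<K$, then $u,v\le L$, so $(u-v)^2=(\sqrt u+\sqrt v)^2(\sqrt u-\sqrt v)^2\le4L(\sqrt u-\sqrt v)^2$.
- If $T\ge K$, then $|u-v|\le\min\{b,T\}\le LT/K\le Le^{(T-K)/K}$. Since $z^K\ge8>e^2$ by (3), this gives $(u-v)^2\le L^2z^{T-K}$.

In either case,
$$(u-v)^2\le4L\,(\sqrt u-\sqrt v)^2\,\mathbf 1_{\{Y<K,\ Y_{\max}<K\}}+L^2z^{T-K}.\tag{5}$$

For the first term, condition on the training sample. When $Y_{\max}<K$, Lemma 6 allows us to apply Lemma 5 with $Q=\hat G_b$. By Lemma 4, the expectation of this term is then at most
$$4L\cdot4K\cdot\frac{2\kappa K}{n}=\frac{32\kappa LK^2}{n}.$$

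For the second term, note that $u=\mathbb E[\theta\mid Y]$ and $\theta=\mathbb E[Y\mid\theta]$. Jensen's inequality gives $\mathbb Ez^u\le\mathbb Ez^\theta\le\mathbb Ez^Y$. Bounding the maximum of $n+2$ terms by their sum and using (3),
$$\mathbb Ez^{T-K}\le(n+2)\,z^{-K}\,\mathbb Ez^Y\le\frac{n+2}{2n^2}\le\frac1n.$$
Since $L^2\le LK^2$, taking expectations in (5) proves (4). ∎

## 5 An extension to multiple dimensions

Now let $G$ be a prior on $\mathbb R_+^d$. Given $\theta$, the coordinates of $Y$ are independent Poisson variables, so that $f_\theta(y)=\prod_jf_{\theta^{(j)}}(y^{(j)})$. Impose Assumptions 1 and 2 on $\mathbb Z_+^d$, let $\hat G_b$ minimize over $\mathcal P([0,b]^d)$, and use the squared Euclidean loss.

**Theorem 7.** Let $G\in\mathcal P([0,b]^d)$, and suppose that every marginal of $G$ satisfies (3) with the same $z>1$ and the same integer $K\ge2$. Then
$$\mathbb EH^2(f_G,f_{\hat G_b})\le(2\kappa+1)\frac{K^d}{n},\qquad\mathsf{Regret}(\hat G_b;G)\le(32\kappa+1)\frac{d\min\{b,K\}K^{d+1}}{n}.$$

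The pairs $(z,K)$ in the proof of Lemma 3 depend only on $n$ and the class, and they have $K\ge2$. Theorem 7 therefore recovers [JPW22, Theorems 5 and 6].

*Proof.* Take the maxima $Y_{\max}$ and $T$ over all coordinates, and read $y<K$ coordinatewise. Note that $d\le K^d$.

In Lemma 4 the sum now has $K^d$ terms and the tail probability is at most $d/(2n^2)$, so the bound becomes $2\kappa K^d/n$. Together with $\mathbb P[Y_{\max}\ge K]\le d/(2n)$, this proves the first claim.

Formula (1) becomes $\hat\theta_G^{(j)}(y)f_G(y)=(y^{(j)}+1)f_G(y+e_j)$, where $e_j$ is the $j$th unit vector. Hence Lemma 5 holds for each coordinate, with the same proof.

For Lemma 6, move each $\theta\notin[0,Y_{\max}]^d$ to its coordinatewise minimum with $Y_{\max}$. If $f_\theta$ vanishes at all observations, move $\theta$ instead to a fixed point of $(0,b)^d$. Either move increases $f_\theta$ weakly at every observation and strictly at one of them. The minimum of $\mathsf{dist}$ is finite, being at most $c_2\chi^2(p_n\|f_G)$, so positive mass outside the cube would again contradict minimality.

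Consequently (5) holds for each coordinate, and now $\mathbb Ez^{T-K}\le d/n$. Each of the $d$ coordinates contributes at most $(32\kappa LK^{d+1}+dL^2)/n\le(32\kappa+1)LK^{d+1}/n$. ∎

## Appendix A: The factor $h$ in Theorem 2(c)

We use the following lower bound [PW21, Theorem 2 and Lemma 5]: there is $c>0$ such that, for all large $n$, every estimator has worst-case regret at least $c(\log n)^3/n$ over $\mathsf{SubE}(1)$.

Take $h=6\log n$, so that $K_h\le7\log n$. For $G\in\mathsf{SubE}(1)$, let $G'\in\mathcal P([0,h])$ be the law of $\min\{\theta,h\}$. Couple the two models so that they coincide outside the event $D$ that one of the $n+1$ means exceeds $h$. Then $\mathbb P[D]\le2(n+1)n^{-6}$.

The rule based on $\hat G_h$ takes values in $[0,h]$. Its risk under $G$ therefore exceeds its risk under $G'$ by at most $\mathbb E[(h^2+\theta^2)\mathbf 1_D]$. This is $o(1/n)$ by the Cauchy–Schwarz inequality, as $\mathbb E\theta^4\le48$. Applying the rule $\min\{\hat\theta_G,h\}$ under $G'$ shows that $\mathrm{mmse}(G')\le\mathrm{mmse}(G)+h^2\mathbb P[D]$. Hence, uniformly in $G$,
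$$\mathsf{Regret}(\hat G_h;G)\le\mathsf{Regret}(\hat G_h;G')+o(1/n).$$

The worst-case regret of $\hat G_h$ over $\mathcal P([0,h])$ is thus at least $(c-o(1))(\log n)^3/n$, which is of order $hK_h^2/n$. So Theorem 2(c) is tight up to a constant at $h=6\log n$, and no bound $CK_h^2/n$ holds with $C$ independent of $h$.
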